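\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{hypothesis}{Hypothesis}
\DeclareMathOperator{\cl}{cl}

\title{Single-exponential algorithms and tight exponents for finding surfaces in simplicial complexes of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a simplicial complex with $n$ simplices, given with a tree decomposition of its Hasse diagram of width $k$. Black, Blaser, Nayyeri and V{\aa}gset showed how to find a subsurface of $K$ with prescribed boundary, total genus and number $c$ of components in $2^{O(k\log k)}n^{O(1)}$ time. They asked whether this is optimal for connected surfaces. It is not: we find any given connected surface in deterministic $2^{O(k)}n^{O(1)}$ time, and in randomized $6^kn^{O(1)}$ time if the decomposition is a path. For every $c$ we obtain the running time $\min\{c,k\}^{k/3}2^{O(k)}n^{O(1)}$, and the exponent drops to $k/6$ for closed surfaces. The constants $6$, $1/3$ and $1/6$ are all optimal under the primal pathwidth SETH. We also settle their second question, by proving that finding a given disconnected surface is NP-complete for constant $k$.
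\end{abstract}

\section{Introduction}

Whether a simplicial complex is a surface can be seen from the links of its vertices. The homeomorphism type of a connected surface can then be read off from its Euler characteristic, boundary and orientability. Searching for a surface inside a larger complex is much harder. Already for the 2-sphere the problem is NP-hard~\cite{ivanov}, and W[1]-hard in the size of the solution~\cite{burton}.

Black, Blaser, Nayyeri and V{\aa}gset~\cite{bbnv} studied this search problem with the treewidth $k$ of the Hasse diagram as the parameter. Their algorithms take $2^{O(k\log k)}n^{O(1)}$ time. Their matching lower bound uses surfaces with many components, and their algorithms are not fixed-parameter tractable when the topology of every component is prescribed. This left two questions. Is the factor $\log k$ needed for connected surfaces? Is it W[1]-hard to find a given disconnected surface? We answer both, and we determine how the running time depends on the number of components.

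\subsection{Subsurface Recognition Problems}

We use the four problems of~\cite{bbnv}. In each of them the input contains a simplicial complex $K$ with $n$ simplices and a subcomplex $B$, possibly empty. A \emph{subsurface} is a subcomplex of $K$ that is a surface with boundary $B$.

\begin{problem}[\textsc{Subsurface Recognition}, SR]
Given a surface $X$, is some subsurface homeomorphic to $X$?
\end{problem}

\begin{problem}[\textsc{Connected Subsurface Recognition}, c-SR]
This is SR for connected $X$.
\end{problem}

The \emph{total genus} of a surface is the sum of the genera of its components. If some component is non-orientable, the genera of the orientable ones are counted twice.

\begin{problem}[\textsc{Sum-of-Genus Subsurface Recognition}, SoG]
Given $c\ge1$ and $g$, is there a subsurface with $c$ components and total genus $g$?
\end{problem}

\begin{problem}[\textsc{Subsurface Packing}, SP]
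Given $c\ge1$, is there a subsurface with $c$ components?
\end{problem}

\subsection{Our Results}

Throughout the paper, $k$ is the width of a given decomposition of the Hasse diagram, and
\[
\lambda=6\ \text{ if }B=\emptyset,\qquad \lambda=3\ \text{ otherwise.}
\]

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
 & SR & c-SR & SoG and SP\\ \hline
Upper, \cite{bbnv} & $2^{O(n)}$ & $2^{O(k\log k)}$ & $2^{O(k\log k)}$\\
Upper, new & & $2^{O(k)}$; \ $6^k$ on paths & $\min\{c,k\}^{k/\lambda}\,2^{O(k)}$\\ \hline
Lower, \cite{bbnv,ivanov} & $2^{o(k\log k)}$ & NP-hard & $2^{o(k\log k)}$\\
Lower, new & NP-hard, $k=O(1)$ & $(6-\varepsilon)^k$ & $c^{(1-\varepsilon)k/\lambda}$, \ $k^{(1-\varepsilon)k/\lambda}$\\ \hline
\end{tabular}
\caption{Running times achieved and excluded, without factors $n^{O(1)}$. The $6^k$ algorithm is randomized. The times excluded in~\cite{bbnv} assume the ETH; ours assume Hypothesis~\ref{hyp}.}
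\label{tab}
\end{table}

Table~\ref{tab} compares the old and new bounds. Theorem~\ref{thm:tree} is a deterministic algorithm on tree decompositions. It is single-exponential for c-SR, and for SoG and SP whenever $c$ is bounded. Theorem~\ref{thm:path} solves c-SR in $6^kn^{O(1)}$ time on path decompositions.

Theorem~\ref{thm:lower} gives the matching lower bounds, all on path decompositions. Thus the optimal base for c-SR on path decompositions is $6$. For SoG and SP, on paths and on trees, the optimal base is $\Theta(c^{1/\lambda})$ for fixed $c$, and the optimal dependence on $k$ is $k^{(1/\lambda+o(1))k}$ for unrestricted $c$. Finally, Theorem~\ref{thm:np} shows that SR is NP-complete at constant pathwidth, which is stronger than the W[1]-hardness asked about in~\cite{bbnv}.

\subsection{Related Work}

\paragraph{Tree Decompositions and Simplicial Complexes.}
The closest work is~\cite{bbnv}. We take three ideas from it: closing the bags under taking faces, using singular vertices to make two pieces of surface exclude each other, and attaching gadgets in the order given by a path decomposition. Blaser, Brun, Salbu and V{\aa}gset~\cite{bbsv} remarked that their reduction for bounded chains also gives a single-exponential ETH lower bound for finding surfaces, in terms of the treewidth of one level of the Hasse diagram. Philip and V{\aa}gset~\cite{pv} recently gave an ETH-tight $2^{O(k\log k)}n$ algorithm for optimal Morse matching.

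\paragraph{Connectivity Problems on Graphs.}
Cut\&Count~\cite{cutcount} and the rank-based approach~\cite{bckn} bound the number of components of a solution from above in single-exponential time. We use both, as well as the basis of matchings found by Cygan, Kratsch and Nederlof~\cite{ckn} for Hamiltonian cycles. Bounding the number of components from below is harder, as the lower bounds for cycle packing show~\cite{cutcount,molter}.

\paragraph{Graph Decompositions and Coverings.}
The cluster graph of Section~\ref{sec:cluster} is a discrete Reeb graph. We analyze it by lifting a decomposition over a graph to a tree decomposition of a covering space. This correspondence was developed for graphs by Diestel, Jacobs, Knappe and Kurkofka~\cite{djkk}.

\section{Background}

\subsection{Simplicial Complexes and Surfaces}

We may assume that $K$ is 2-dimensional, that $B$ is a disjoint union of $b\ge0$ cycles, and that every edge of $B$ lies in a triangle. The \emph{Hasse diagram} of $K$ is the graph on its simplices that joins each simplex to its faces of codimension one. We write $\cl Y$ for the set of all faces of members of $Y$. The \emph{star} of a simplex is the set of simplices containing it. A star is connected in the Hasse diagram.

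A \emph{surface} is a nonempty simplicial complex in which every vertex link is a cycle or a path with at least one edge. Surfaces are finite unless we say otherwise. An edge of a surface is \emph{interior} if it lies in two triangles, and the other edges span the boundary. In a connected surface, the triangles and interior edges induce a connected subgraph of the Hasse diagram. An \emph{orientation} orders each triangle cyclically so that the two triangles on an interior edge direct it oppositely.

A subsurface $S$ with $c$ components and total genus $g$ has Euler characteristic
\[
\chi(S)=\begin{cases}2c-b-2g&\text{if $S$ is orientable,}\\ 2c-b-g&\text{otherwise.}\end{cases}
\]
By the classification of surfaces, c-SR, SoG and SP therefore reduce to $O(n)$ questions of the following form, with $c=1$ for c-SR.
\begin{quote}
$(*)$ Is there a subsurface with $c$ components, Euler characteristic $\chi$, and prescribed orientability?
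\end{quote}

\subsection{Tree Decompositions}

A \emph{tree decomposition} of a graph assigns a bag $X_t$ of vertices to each node $t$ of a tree $T$. The bags containing any one vertex must form a nonempty subtree, and adjacent vertices must share a bag. The \emph{width} is the largest bag size minus one. If $T$ is a path, we speak of a \emph{path decomposition}.

In polynomial time a decomposition can be made \emph{nice} without increasing its width~\cite[Chapter~7]{book}. Then $T$ is rooted, and the root and leaves have empty bags. Every non-leaf node either has one child, whose bag differs from its own in one element, or is a \emph{join node} with two children whose bags equal its own.

\subsection{The Primal Pathwidth SETH}

The \emph{primal graph} of a CNF formula joins two variables if they occur in a common clause. The following hypothesis is due to Lampis~\cite{lampis}.

\begin{hypothesis}[pw-SETH]\label{hyp}
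There is no $\delta>0$ for which the satisfiability of a CNF formula $\varphi$, given with a path decomposition of its primal graph of width $w$, can be decided in $(2-\delta)^w|\varphi|^{O(1)}$ time.
\end{hypothesis}

Since one bag may hold all variables, the Strong Exponential Time Hypothesis (SETH) implies Hypothesis~\ref{hyp}. We assume neither the SETH nor the ETH. Our reductions are deterministic, so the lower bounds apply to randomized algorithms if the hypothesis does.

\section{Algorithms}

\subsection{Overview of the Algorithms}

The algorithm of~\cite{bbnv} stores the homeomorphism type of a partial solution relative to the bag, which takes $O(k\log k)$ bits. We never compute this type. The Euler characteristic is a sum, and an orientation can be checked locally. Three further requirements are upper bounds on the number of components of some graph: the links are connected, the surface has at most $c$ components, and the surface is non-orientable. The rank-based approach handles all three.

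What remains is to certify that there are \emph{at least} $c$ components. We do this by colouring the components. Sections~\ref{sec:sep} and~\ref{sec:cluster} show that only about $k/\lambda$ colours must be remembered at each bag. Sections~\ref{sec:dp} and~\ref{sec:time} turn this into an algorithm. Section~\ref{sec:six} gives the separate algorithm for path decompositions.

\subsection{Separators in Surfaces}\label{sec:sep}

The constants $3$ and $6$ in the exponent come from the next lemma.

\begin{lemma}\label{lem:sep}
Let $M$ be a connected, infinite, locally finite surface. Partition its simplices into a finite set $Z$ and infinite sets $L$ and $R$, so that no edge of the Hasse diagram joins $L$ to $R$. Then $|Z|\ge3$. If $M$ has no boundary, then $|Z|\ge6$.
\end{lemma}

\begin{proof}
Stars are finite and connected, and only finitely many of them meet $Z$. So there are vertices $a$ and $a'$ whose stars lie in $L$ and in $R$, respectively. They are not adjacent. We read a path in the 1-skeleton as an alternating sequence of vertices and edges. Then every $a$--$a'$ path meets $Z$.

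Let $W$ be a minimal set of vertices separating $a$ from $a'$ in the 1-skeleton, and let $v\in W$. After deleting $W$, the link of $v$ meets both the component of $a$ and that of $a'$. Hence the link contains another vertex of $W$, and two others if it is a cycle. By Menger's theorem there are two internally disjoint $a$--$a'$ paths, and three if $M$ has no boundary.

Suppose that $|Z|\le2$. Then $Z=\{x,x'\}$, with one element on each of two such paths. The triangles and interior edges induce a connected graph that meets $L$ and $R$, so we may assume that $x$ is an interior edge. The two triangles on $x$ give two internally disjoint detours around $x$, and one of them avoids $x'$. Rerouting the path through $x$ gives an $a$--$a'$ walk that avoids $Z$, a contradiction.

Now let $M$ have no boundary, and fix three such paths. At an inner vertex $v$ of a path, the two path edges cut the cyclic sequence of triangles and edges around $v$ into two \emph{fans}. Each fan runs from a triangle on the incoming edge to a triangle on the outgoing edge. The last triangles of the two fans at $v$ are the first triangles of the two fans at the next inner vertex. So the fans along each path concatenate into two walks in the Hasse diagram, from the star of $a$ to the star of $a'$. We obtain six walks. Each of them meets $Z$, and none contains a simplex of the three paths.

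Suppose that $|Z|\le5$. Three elements of $Z$ lie on the paths, so at most two elements meet all six walks. A simplex lies in at most one fan at each of its vertices. Hence these elements are two triangles, each lies on three walks, and no walk contains both. Let $\tau$ be one of them. It lies in a fan at each of its vertices, and the three fans belong to different walks. It is not an end of any of these fans, since an end contains $a$ or $a'$ or is shared by two fans of one walk.

Thus, for each vertex $v$ of $\tau$, some walk passes through $\tau$ between the two edges of $\tau$ at $v$ and meets $Z$ nowhere else. One of these edges is in $L$ and the other is in $R$. This cannot hold for all three pairs of edges of $\tau$.
\end{proof}

\subsection{The Cluster Graph}\label{sec:cluster}

Fix a nice tree decomposition of the Hasse diagram of $K$, and let $S\subseteq K$ be a subcomplex.

\begin{definition}
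A \emph{cluster} at $t$ is a connected component $Q$ of the complex $\cl(S\cap X_t)$. Its \emph{weight} is $|Q\cap X_t|$. The \emph{cluster graph} $\Gamma$ has a node $(t,Q)$ for each cluster $Q$ at each $t$. Two nodes $(t,Q)$ and $(t',Q')$ are adjacent if $tt'$ is an edge of $T$ and $Q\cap Q'\ne\emptyset$.
\end{definition}

The weights at $t$ are positive and sum to at most $k+1$. Adjacent bags are nested, and each cluster of the smaller bag lies in one cluster of the larger. So at most $k+1$ edges of $\Gamma$ lie over each edge of $T$.

For $\sigma\in S$, let $\Gamma_\sigma$ be the subgraph induced by the nodes $(t,Q)$ with $\sigma\in Q$. It projects isomorphically onto the set of $t$ whose bags meet the star of $\sigma$ in $S$. Since the star is connected, $\Gamma_\sigma$ is a nonempty tree. If $\rho\subseteq\sigma$, then $\Gamma_\sigma\subseteq\Gamma_\rho$.

Every node and every edge of $\Gamma$ lies in $\Gamma_v$ for some vertex $v$. The trees $\Gamma_u$ and $\Gamma_v$ intersect if $uv$ is an edge of $S$, and they are disjoint if $u$ and $v$ lie in different components. Hence the components $C$ of $S$ correspond bijectively to the components $\Gamma_C$ of $\Gamma$.

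The \emph{core} of a graph is its largest subgraph of minimum degree at least two. A connected graph with a cycle consists of its core, which is connected, and pendant trees.

\begin{lemma}\label{lem:core}
If $S$ is a subsurface, every node in the core of $\Gamma$ has weight at least $\lambda$.
\end{lemma}

\begin{proof}
Let the node lie in $\Gamma_C$, and let the infinite tree $\widetilde\Gamma$ be the universal cover of $\Gamma_C$. For $\sigma\in C$, the preimage of the tree $\Gamma_\sigma$ is a disjoint union of copies of it, which we call its lifts. Let $\widetilde C$ consist of the pairs $(\sigma,A)$ with $A$ a lift of $\Gamma_\sigma$. Declare $(\rho,A')$ a face of $(\sigma,A)$ if $\rho\subseteq\sigma$ and $A\subseteq A'$.

A pair over $\sigma$ has exactly one face over each face of $\sigma$, and exactly one coface over each coface of $\sigma$ in $C$. So $\widetilde C$ is a simplicial complex that covers $C$, with the same vertex links. It is a locally finite surface, and it has no boundary if $B=\emptyset$.

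It is also connected. Indeed, for a node $y$ of $\widetilde\Gamma$ over $(t,Q)$, the pairs $(\sigma,A)$ with $y\in A$ form a copy of the connected complex $Q$. These copies cover $\widetilde C$, and the copies at adjacent nodes share a vertex.

Give $y$ the bag
\[
Z_y=\{(\sigma,A): y\in A,\ \sigma\in X_t\}.
\]
Its size is the weight of $(t,Q)$. The bags containing $(\sigma,A)$ form the copy in $A$ of the subtree $\{t:\sigma\in X_t\}$. If $(\rho,A')$ is a face of $(\sigma,A)$ of codimension one, then some $X_t$ contains $\rho$ and $\sigma$, and the node of $A$ over $t$ has both pairs in its bag. So the $Z_y$ form a tree decomposition of the Hasse diagram of $\widetilde C$. Its bags are nonempty, and each simplex lies in finitely many of them.

If $y$ lies over a core node, it lies on a two-way infinite path of $\widetilde\Gamma$. Then two components of $\widetilde\Gamma-y$ each carry infinitely many simplices outside $Z_y$. Lemma~\ref{lem:sep} applies with $Z=Z_y$.
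\end{proof}

Let $\mu=\min\{c,k+1\}$. We now define the certificate for having many components.

\begin{definition}
A \emph{marking} of $S$ gives some nodes of $\Gamma$ a colour from $\{1,\dots,\mu\}$, and lets each uncoloured node select at most one incident edge, such that:
\begin{enumerate}
\item[(M1)] adjacent coloured nodes have the same colour;
\item[(M2)] every edge with an uncoloured end is selected;
\item[(M3)] at each $t$, at most one coloured cluster has weight less than $\lambda$.
\end{enumerate}
Its \emph{value} is the number of pairs $(t,i)$ such that colour $i$ occurs at $t$ but not at the parent of $t$.
\end{definition}

\begin{lemma}\label{lem:mark}
The value of a marking of $S$ is at most the number of components of $S$. A subsurface with $c$ components has a marking of value $c$.
\end{lemma}

\begin{proof}
Consider a path in $\Gamma$ with coloured ends and $r\ge1$ inner nodes, all uncoloured. Its $r+1$ edges would have to be selected by these $r$ nodes, which is impossible. So the coloured nodes in one component of $\Gamma$ induce a connected graph. By (M1) they have one colour $i$, and they project into one component of the forest $T_i=\{t:\text{colour $i$ occurs at }t\}$. The value is the total number of components of the forests $T_i$, and each of these is met by such a projection. This proves the first claim.

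For the second, let $C$ be a component and $T_C=\{t:C\cap X_t\neq\emptyset\}$. This is a subtree, and at most $\mu$ such subtrees contain any one node. Process them in order of increasing depth of their top nodes. Every earlier subtree that meets $T_C$ contains the top node of $T_C$. So we can greedily give each $C$ one of $\mu$ colours, with different colours for intersecting subtrees. Disjoint subtrees are not adjacent either, because adjacent bags are nested.

If $\Gamma_C$ has a cycle, give its core the colour of $C$. Otherwise give this colour to a single node over the top of $T_C$. Each uncoloured node selects its first edge towards the coloured part. Then (M1) and (M2) hold, and the value is $c$. The one simplex that disappears between the top of $T_C$ and its parent belongs to $C$, so different components have different top nodes. Together with Lemma~\ref{lem:core}, this gives (M3).
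\end{proof}

\subsection{Dynamic Program}\label{sec:dp}

Two partitions of a set $U$ \emph{fit} if their only common coarsening is $\{U\}$. We use the following result of Bodlaender, Cygan, Kratsch and Nederlof~\cite[Theorem~3.7]{bckn}. From a family $\mathcal A$ of partitions of $U$ one can compute, in $|\mathcal A|2^{O(|U|)}$ time, a subfamily $\mathcal A'$ of size at most $2^{|U|}$ such that every partition that fits a member of $\mathcal A$ fits a member of $\mathcal A'$.

We apply it in the following setting. Each node $t$ has a nonempty set $U_t$ of size $O(k)$, and the sets containing any one element form a subtree. Each $t$ also has a list of at most $\Lambda$ \emph{transitions}. A transition consists of a state for $t$ and one for each child, a graph on $U_t$, and an integer vector of fixed dimension. States are strings of length $n^{O(1)}$, and the entries of the vectors are bounded by $n^{O(1)}$. A \emph{run} picks one transition at each node so that each node receives a single state. It is \emph{accepting} if its vectors sum to a given target and the union of its graphs is connected.

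\begin{lemma}\label{lem:run}
The existence of an accepting run can be decided in $\Lambda\,2^{O(k)}n^{O(1)}$ time.
\end{lemma}

\begin{proof}
Consider runs on the subtree at $t$ in whose graph every component meets $U_t$. Each induces a partition of $U_t$. For each state of $t$ and each vector sum we store a family of such partitions. We compute it by combining each transition with all stored partitions of its child states, and then passing to the subfamily above. This takes the stated time.

Take an accepting run whose partition at $t$ was generated. That partition fits the one induced by the rest of the run, so some stored partition does too. Substituting the run behind the stored partition gives another accepting run. Doing this from the leaves upwards shows that an accepting run is found if one exists.
\end{proof}

We now express question $(*)$ in this form. Let $S$ be a subcomplex with $B\subseteq S\subseteq K$. Give each vertex of $S$ and each edge of $B$ one \emph{slot}, numbered $1$. Give every other edge of $S$ two slots, numbered $1$ and $2$. In a \emph{filling}, every triangle of $S$ takes one slot of each of its edges, an edge of $S$ may take the slots of any of its ends, and every slot is taken exactly once. Given a filling, define three graphs.
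\begin{itemize}
\item $G_1$ is the 1-skeleton of $S$.
\item $G_2$ has the directed edges of $S$ as nodes. It joins $(v,u)$ to $(v,u')$ if $vuu'$ is a triangle of $S$. It is the disjoint union of the vertex links.
\item $G_3$ has a second copy of the directed edges as nodes. For each triangle of $S$ and each of its two cyclic orders, take the three directed edges of that order and reverse those at which the triangle has slot $2$. Join the resulting \emph{triple} pairwise.
\end{itemize}
The triples of two oriented triangles on a common edge meet exactly when the triangles direct that edge oppositely. So if $S$ is a surface, $G_3$ has two components for each orientable component of $S$, and one for each non-orientable component.

Add a new node $z$ to the disjoint union of the three graphs. Join $z$ to $c$ chosen nodes of $G_1$, and to the node $(v,u)$ of $G_2$ whenever $vu$ takes the slot of $v$. If we seek a non-orientable surface, join $z$ to $2c-1$ chosen nodes of $G_3$. If we seek an orientable one, join $z$ to all nodes of $G_3$, and choose a direction of each edge so that every triangle has a triple made of chosen directions. Call the resulting graph $G$.

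A \emph{witness} consists of a subcomplex $S\supseteq B$ with $\chi(S)=\chi$, a filling, a marking of value $c$, and choices as above for which $G$ is connected.

\begin{lemma}\label{lem:witness}
A witness exists if and only if the answer to $(*)$ is yes.
\end{lemma}

\begin{proof}
Take a witness. By the filling, each vertex of $S$ lies in an edge, each edge of $B$ lies in one triangle, and each other edge lies in two. Each link has just one node adjacent to $z$, so it is connected. Hence $S$ is a subsurface. It has at most $c$ components because of $G_1$, and at least $c$ by Lemma~\ref{lem:mark}. In the non-orientable case $G_3$ has fewer than $2c$ components, so $S$ is non-orientable. In the orientable case the chosen triples orient $S$.

Conversely, take a subsurface as in $(*)$. Choose any filling and the marking from Lemma~\ref{lem:mark}. Choose a node in each component of $G_1$. In the non-orientable case $G_3$ has at most $2c-1$ components, and we choose $2c-1$ nodes meeting all of them. In the orientable case we fix an orientation and direct each edge as the triangle in its slot $1$ does.
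\end{proof}

\subsection{Running Time Analysis}\label{sec:time}

\begin{theorem}\label{thm:tree}
Given a tree decomposition of the Hasse diagram of width $k$, SoG and SP can be solved deterministically in
\[
\min\{c,k\}^{k/\lambda}\,2^{O(k)}\,n^{O(1)}
\]
time, and c-SR can be solved deterministically in $2^{O(k)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
We encode witnesses as accepting runs. To make the node set of $G$ independent of $S$, we include the nodes that belong to simplices outside $S$ and join them to $z$. Let $U_t$ consist of $z$ and the nodes that belong to simplices of $\cl X_t$. We have $|\cl X_t|\le7(k+1)$. The sets $\cl X_t$ containing a given simplex form a subtree, since its star is connected.

The \emph{home} of a simplex $\sigma$ is the top node with $\sigma\in X_t$. Different simplices have different homes. The transition at the home of $\sigma$ specifies the slots that $\sigma$ takes and which of its nodes are chosen. It contributes the edges of $G$ caused by $\sigma$, all of which lie in $U_t$. If $\sigma$ is a triangle of $S$, it also checks the condition on chosen directions in the orientable case.

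The state of $t$ records:
\begin{itemize}
\item the subcomplex $S\cap\cl X_t$, which must contain $B\cap\cl X_t$, and any chosen directions of its edges;
\item which slots of its simplices are taken by simplices with home at or below $t$;
\item the colours of the clusters at $t$, and which uncoloured clusters select an edge towards a child.
\end{itemize}
A transition at $t$ also specifies which ends select each edge of $\Gamma$ between $t$ and its children. We list it if the states agree on membership and directions of common simplices, the slots and selections are updated correctly, no slot is taken twice, no node selects twice, and (M1)--(M3) hold there. We also require that a simplex which leaves the closed bag between a child and $t$ has all its slots taken. Four counters add up $\chi(S)$, the value of the marking, and the numbers of chosen nodes in $G_1$ and $G_3$. The accepting runs are then exactly the witnesses.

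Apart from the names of the colours, a transition is described by $O(k)$ bits. A cluster that occurs at several of $t$ and its children receives at most one colour. For a parent and a child this is (M1). For the two children of a join node, (M2) forces the cluster between them to be coloured as well.

The coloured clusters in a transition are therefore of three kinds. There are at most $(k+1)/\lambda$ clusters at $t$ of weight at least $\lambda$. There are at most three of smaller weight at $t$ or its children, by (M3). Finally, at most three clusters of a single child meet the simplex in which the two bags differ, and all its other clusters are clusters at $t$ of the same weight. Hence there are at most $\mu^{(k+1)/\lambda+6}2^{O(k)}$ transitions, and we can list them within this bound times $n^{O(1)}$. As $\mu\le2\min\{c,k\}$, Lemmas~\ref{lem:run} and~\ref{lem:witness} finish the proof.
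\end{proof}

For the bound on c-SR the decomposition need not be given, since treewidth can be approximated within a constant factor in $2^{O(k)}n$ time~\cite{approx}.

\begin{remark}
For SoG, $g+b+2$ colours also suffice. If $\Gamma_C$ has a cycle, then $C$ has an infinite connected cover, so it is neither a sphere nor a disk. There are at most $g+b$ such components, and they receive distinct colours. Each other component has one coloured node, which receives one of two further colours according to the parity of its depth. In particular, any number of disjoint spheres can be found in $2^{O(k)}n^{O(1)}$ time, whereas the lower bound of~\cite{bbnv} applies to disjoint tori.
\end{remark}

\subsection{Connected Surfaces on Path Decompositions}\label{sec:six}

We now answer $(*)$ for $c=1$, given a path decomposition of width $k$. We think of its nodes as times.

\begin{lemma}\label{lem:time}
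In polynomial time one can find bags $Y_t$ of at most $k+2$ vertices and edges, and distinct times for the triangles, with the following properties. Every vertex and edge occupies an interval of bags. Every edge shares a bag with each of its ends. At the time of a triangle, its three edges are in the bag.
\end{lemma}

\begin{proof}
By repeating bags, give each incident pair of an edge and a triangle its own time at which both are in the bag. Suppose that the edges $e_1,e_2,e_3$ of $\tau$ receive the times $t_1<t_2<t_3$. Add $e_1$ to the bags in $[t_1,t_2]$, add $e_3$ to the bags in $[t_2,t_3]$, delete $\tau$ everywhere, and give $\tau$ the time $t_2$. Since $\tau$ was present throughout $[t_1,t_3]$, only the bag at $t_2$ can grow, and only by one.
\end{proof}

\paragraph{Counting Modulo Two.}
Let $R$ be a set of triangles. For each vertex $v$, define a multigraph $L_v$ whose nodes are the edges of $K$ at $v$. Each triangle of $R$ at $v$ joins its two edges at $v$. If $v\in B$, one extra edge joins the two edges of $B$ at $v$. We ignore isolated nodes. The degree of an edge $e$ in these multigraphs is its \emph{load}: the number of triangles of $R$ on $e$, plus one if $e\in B$.

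For nonempty $R$, the complex $\cl R$ is a subsurface exactly when every $L_v$ is empty or a single cycle. In that case, if $B$ has $\beta$ edges,
\begin{equation}\label{eq:chi}
2\chi(\cl R)+\beta=2\,|\{v:L_v\text{ is a cycle}\}|-|R|.
\end{equation}

We give each triangle of $R$ one of two labels, in one of two modes. In the \emph{plain} mode the label is a bit, and triangles with a common edge must have the same bit. In the \emph{oriented} mode the label is a cyclic order, and triangles with a common edge must direct it oppositely. Fix a triangle $\tau_0$ and a label for it. A labelled set $R$ is \emph{valid} if it contains $\tau_0$ with that label, obeys the rule of the mode, and spans a subsurface of Euler characteristic $\chi$. In characteristic two, consider the polynomial
\[
P=\sum_{R\text{ valid}}\ \prod_{\tau\in R}x_\tau .
\]
This is the Cut\&Count method~\cite{cutcount}. A subsurface through $\tau_0$ with $j$ components has $2^{j-1}$ labellings in the plain mode. In the oriented mode it has $2^{j-1}$ if it is orientable, and none otherwise. So $P_{\mathrm{oriented}}$ has one monomial for each connected orientable subsurface through $\tau_0$ of characteristic $\chi$. Likewise $P_{\mathrm{plain}}+P_{\mathrm{oriented}}$ has one for each connected non-orientable one. It remains to evaluate $P$ at a given point.

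\paragraph{Signatures.}
We process the triangles in order of time. A vertex or edge is \emph{finished} if all its triangles in $K$ have been processed. Otherwise it is \emph{untouched} if none has been processed, and \emph{active} if some has. Every active edge is in the current bag.

A \emph{partial solution} is a labelled set of processed triangles that obeys the rules on labels, and on $\tau_0$ once it is processed. In addition, each $L_v$ must be a disjoint union of paths or a single cycle, and no finished edge may have load $1$. Its \emph{signature} records:
\begin{itemize}
\item the load of each edge in the bag, and for an edge outside $B$ of load $1$, the bit or direction given by its triangle;
\item for each unfinished vertex $v$, its \emph{type}: ``empty'', ``cycle'', or the perfect matching on the edges of load $1$ at $v$ that pairs the ends of the paths of $L_v$;
\item the current value of the right side of~\eqref{eq:chi}.
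\end{itemize}
The signature determines which labelled sets of remaining triangles complete the partial solution to a valid set: one treats matched pairs as edges of $L_v$. It also determines the signature after the next step. So $P$ can be evaluated with a table that holds, for each signature, the sum of the weights $\prod x_\tau$ of its partial solutions. This table has too many matchings, and we now shrink it.

Two formal sums of perfect matchings on the same set are \emph{equivalent} if, for every perfect matching $M'$, the numbers of their terms that form a single cycle with $M'$ have the same parity. Fix a signature except for the matching $M$ at one vertex, and fix a completion. Then validity either fails for every $M$, or holds exactly when $M$ forms a single cycle with the matching defined by the completion. Therefore we may replace a matching in a table entry by an equivalent sum without changing the final result.

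Split an ordered set $p_1,\dots,p_{2r}$ into the blocks
\[
\{p_1\},\ \{p_2,p_3\},\ \dots,\ \{p_{2r-2},p_{2r-1}\},\ \{p_{2r}\}.
\]
A \emph{chain} is a perfect matching with one pair between any two consecutive blocks. There are $2^{r-1}$ chains. Cygan, Kratsch and Nederlof~\cite{ckn} proved that every perfect matching is equivalent to a sum of chains. We need this only for at most six points. Fix an order on the edges of $K$, and call a signature \emph{reduced} if all its matchings are chains.

\begin{lemma}\label{lem:count}
At any time there are $O(6^kn)$ reduced signatures.
\end{lemma}

\begin{proof}
The counter has $O(n)$ values. Each edge in the bag $Y$ has at most four values: load $0$, load $2$, and two values of load $1$. Let the vertex $v$ lie in $d$ edges of $Y$, of which $s$ have load $1$. Let $f_v$ be the number of reduced types of $v$, as a function of the values of these $d$ edges. For finished $v$ put $f_v=1$.

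An edge outside $Y$ has load $1$ only if it is an untouched edge of $B$. So $L_v$ has $s$ path ends if $v\notin B$, and at most $s+2$ if $v\in B$. In the latter case $L_v$ is never empty. It follows that $f_v^2\le2^s$, with one exception: $f_v=2$ if $v\notin B$ is active and $s=0$. The sum of $2^s$ over all $4^d$ values is $6^d$. Hence $\sum f_v^2\le4\cdot6^d$ for every $v$.

We claim that $\sum f_v^2\le6^d$ if $v\notin Y$. Only an active vertex outside $B$ needs an argument. It has a triangle whose time is the present or lies on the other side of the present from the interval of $v$. The two edges of this triangle at $v$ are in $Y$, by Lemma~\ref{lem:time}. So $d\ge2$. The $2^d$ values with $s=0$ exceed the bound $2^s$ by $3\cdot2^d$ in total. The $d2^d$ values with $s=1$ have $f_v=0$, which saves $2d\,2^d\ge4\cdot2^d$. This proves the claim.

The value of each edge occurs in exactly two functions $f_v$. Applying the Cauchy--Schwarz inequality to one edge after another gives
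\[
\sum\prod_v f_v\ \le\ \prod_v\Bigl(\sum f_v^2\Bigr)^{1/2}\ \le\ 2^{y_0}6^{y_1}\ \le\ 6^{k+2},
\]
where $Y$ has $y_0$ vertices and $y_1$ edges.
\end{proof}

\begin{theorem}\label{thm:path}
Given a path decomposition of the Hasse diagram of width $k$, c-SR can be solved in $6^kn^{O(1)}$ time by a randomized algorithm. It has no false positives, and it gives a false negative with probability at most $1/2$.
\end{theorem}

\begin{proof}
We keep the table reduced by local changes of basis, in the manner of~\cite{ckn}. Equivalence is preserved when the same matching $N$ on new points is added to all terms. Indeed, for any $M'$, the graph $N\cup M'$ either contains a cycle or contracts to a perfect matching on the old points.

First consider exchanging two consecutive points in the order at a vertex. If they lie in one block, chains remain chains. Otherwise, the pairs of a chain that meet their two blocks cover at most six points: the two blocks and one point of each neighbouring block. Rewrite this part as a sum of at most four chains in the new order. Together with the other pairs, each term is a chain.

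To add a triangle, use such exchanges at each of its vertices to move its edges of load $1$ to the end of the order. Let $e$ and $e'$ be its edges at one of these vertices. If one of them has load $2$, or the type is ``cycle'', discard the entry. Otherwise there are three cases.
\begin{itemize}
\item Both have load $0$. Append the pair $ee'$. If the chain was nonempty, rewrite this pair and the previous last pair as a sum of chains on four points.
\item One has load $1$. The other replaces it as the last point.
\item Both have load $1$. If they are not matched to each other, the last two pairs merge into one, and the result is a chain. If they are, the type becomes ``cycle'' when there is no other pair, and the entry is discarded otherwise.
\end{itemize}
Then restore the fixed order by further exchanges.

We apply each of these $n^{O(1)}$ steps at once to all entries with the same values on the bag edges, and we collect equal terms after each step. The number of available types at each of the three vertices at most doubles. So all intermediate tables stay within a constant factor of the bound in Lemma~\ref{lem:count}. Skipping a triangle or changing the bag only copies, discards or adds entries. Hence $P$ can be evaluated with $6^kn^{O(1)}$ field operations.

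For every $\tau_0$, evaluate the polynomial for the required orientability at a random point over a field of characteristic two with between $2n$ and $4n$ elements. Accept if some value is nonzero. The degree is at most $n$, so the error bound follows from the Schwartz--Zippel lemma~\cite{schwartz}.
\end{proof}

\section{Lower Bounds}

In this section $k$ is the width of a given path decomposition of the Hasse diagram. We prove two theorems.

\begin{theorem}\label{thm:lower}
Assume the pw-SETH and let $0<\varepsilon<1$.
\begin{enumerate}
\item c-SR cannot be solved in $(6-\varepsilon)^kn^{O(1)}$ time, even for closed orientable $X$.
\item For each fixed $c\ge2$, neither SoG nor SP can be solved in $c^{(1-\varepsilon)k/\lambda}n^{O(1)}$ time.
\item If $c$ is part of the input, neither SoG nor SP can be solved in $k^{(1-\varepsilon)k/\lambda}n^{O(1)}$ time.
\end{enumerate}
Parts 2 and 3 hold separately for instances with $B=\emptyset$, where $\lambda=6$, and with $B\ne\emptyset$, where $\lambda=3$.
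\end{theorem}

\begin{theorem}\label{thm:np}
There is a constant $k_0$ such that SR is NP-complete for $k\le k_0$, even for closed orientable $X$.
\end{theorem}

\subsection{Grid Instances}

A \emph{grid instance} has unknowns $x_{i,j}$, for $1\le i\le m$ and $1\le j\le N$, that range over a set of $q$ values. For each $i$ and each $j<N$ it specifies a nonempty set of \emph{allowed} pairs for $(x_{i,j},x_{i,j+1})$. For each column $j$ it specifies a nonempty list of pairs $(i,x)$, at least one of which must satisfy $x_{i,j}=x$. The following grouping of variables is standard; compare~\cite{lampis}.

\begin{lemma}\label{lem:grid}
Let $\varphi$ be a CNF formula with a path decomposition of width $w$, let $s\ge1$, and let $q\ge2^s$. An equivalent grid instance with $m=\lceil(w+1)/s\rceil$ rows can be computed in $(|\varphi|+q)^{O(1)}$ time.
\end{lemma}

\begin{proof}
We may assume that the clauses are nonempty. The variables of each clause lie in a common bag. Choose one such bag per clause, and number the clauses in the order of their bags. By greedy colouring of intervals, assign the variables to $w+1$ one-bit registers so that variables sharing a bag have different registers.

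Split the registers into $m$ groups of size at most $s$, and map the $q$ values onto the possible contents of each group. The unknown $x_{i,j}$ describes group $i$ at the bag of clause $j$. A pair is allowed if it agrees on each register that holds the same variable in both bags. The list of column $j$ contains $(i,x)$ if $x$ makes a literal of clause $j$ stored in group $i$ true. Each variable occupies an interval of bags, so it receives only one truth value.
\end{proof}

\subsection{Lanes, Plugs and Pins}

All our complexes are assembled from the following parts.

\paragraph{Lanes.}
A \emph{lane} is an oriented surface made of a row of \emph{segments}. In a \emph{closed} lane, a segment is a cylinder of six triangles between two 3-cycles. Consecutive segments share a 3-cycle, and the first and last segment are each closed off by a triangle. In an \emph{open} lane, the segments are squares of two triangles that form a strip, and the boundary of the strip is put into $B$.

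The intersection of two consecutive segments is a \emph{cross-section}. It has six simplices in a closed lane and three in an open lane. Each construction uses one kind of lane, so a cross-section has $\lambda$ simplices. Finally, in each segment we replace one triangle by an annulus of six triangles with three new vertices. The new boundary 3-cycle is a \emph{port}. Ports are not part of $B$.

\paragraph{Plugs.}
A \emph{plug} is a connected oriented surface with boundary. One or two of its boundary cycles are glued to ports, compatibly with the orientations. In Section~\ref{sec:base} a plug has further boundary cycles, which are glued along closed walks in a separate simple graph, called a \emph{cell}. We give each boundary cycle $v_1\dots v_l$ of a plug a collar of triangles $v_iv_{i+1}u_i$ and $u_{i-1}u_iv_i$. Different collars are disjoint.

\paragraph{Pins.}
A \emph{pin} is a set of plugs. We choose an interior vertex in each of them and identify these vertices. Within one plug, the vertices chosen for different pins are distinct, non-adjacent and outside the collars. The plugs on a common port always form a pin. To \emph{pin} two plugs is to add a pin that consists of just these two.

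\medskip
Every interior edge of a plug has an end that is not identified with any other vertex, and no two neighbours of such a vertex are identified with each other. So no interior edges or triangles are identified, and the result $K$ is a simplicial complex.

\begin{lemma}\label{lem:parts}
Every subsurface $S$ is a union of lanes and plugs, with at most one plug from each pin. It contains exactly one plug on a port if it contains the lane of that port, and none otherwise. Conversely, if there are no cells, every union with these properties that contains all lanes is an orientable subsurface.
\end{lemma}

\begin{proof}
An interior edge of a lane or plug is not in $B$ and lies in exactly two triangles of $K$. So $S$ contains both or neither, and hence all or none of the triangles of that lane or plug. Two plugs from one pin would give a vertex whose link contains two disjoint cycles. An edge of a port lies in zero or two triangles of $S$, and at most one of them belongs to a plug. This proves the first part. In the converse, oriented surfaces are glued compatibly in pairs along the ports and are otherwise disjoint.
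\end{proof}

Fix a linear order of the plugs. A lane, port, pin or cell is \emph{alive} from the first to the last plug attached to it. We arrange the ports along each lane in the order in which they come alive.

\begin{lemma}\label{lem:width}
Suppose that at every plug at most $\ell$ lanes and at most $h$ ports and pins are alive, and that the live cells have at most $z$ simplices in total. Suppose also that each plug has a given path decomposition of width at most $h$. Then a path decomposition of the Hasse diagram of $K$ of width $\lambda\ell+z+O(h)$ can be built in polynomial time.
\end{lemma}

\begin{proof}
Go through the plugs in order. Keep in the bag the simplices of all live ports, pins and cells, and the current cross-section of each live lane. When a port comes alive, add its segment, and then remove all of that segment except the port and the next cross-section. At each plug, run through its own decomposition while keeping these simplices.

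Every edge of the Hasse diagram lies in a segment, a plug or a cell. A simplex shared by two of these lies in a cross-section, port, pin or cell, so it stays in the bag between its occurrences.
\end{proof}

\subsection{Subsurface Recognition}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The problem is in NP by the classification of surfaces. Satisfiability is NP-hard for formulas in which every variable occurs at most three times~\cite{tovey}. Number the clauses $1,\dots,N$. For each occurrence of a literal in clause $j$, take a closed lane with one port, and a plug of genus $j$ on it. Pin two plugs if their literals are complementary. Let $X$ have one closed orientable component of each genus $1,\dots,N$.

By Lemma~\ref{lem:parts}, a subsurface homeomorphic to $X$ picks one literal from each clause, no two of them complementary. Conversely, such a choice gives disjoint surfaces whose union is homeomorphic to $X$. Such a choice exists exactly when the formula is satisfiable.

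Build the plug of genus $j$ from a row of $j$ punctured tori of constant size, so that it has constant pathwidth. If the plugs are ordered by variable, Lemma~\ref{lem:width} gives constant width.
\end{proof}

\subsection{Sum-of-Genus Subsurface Recognition and Subsurface Packing}

Here a lane stores information by the component to which it belongs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, parts 2 and 3]
Fix $c\ge2$ and $p\ge1$. Apply Lemma~\ref{lem:grid} with $s=\lfloor p\log_2c\rfloor$ and the value set $\{1,\dots,c\}^p$. We use closed lanes for $\lambda=6$ and open lanes for $\lambda=3$. There are $c$ \emph{reference lanes} $R_1,\dots,R_c$, and $p$ \emph{free lanes} for each unknown. An assignment to the unknowns is the same as a colouring of the free lanes with $c$ colours.

A \emph{demand} $(A,a)$ asks that the free lane $A$ have colour $a$. An \emph{option} is a set of demands. A \emph{switch} on a lane is built from a list of options as follows. It has one port on that lane, with one disk plugged in for each option. For each demand $(A,a)$ of each option, it has a new port on $A$, a new port on $R_a$, a disk on each of these two ports, and a cylinder, called a \emph{tube}, that joins them. Each of these two disks is pinned to the disk of the option.

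By Lemma~\ref{lem:parts}, a subsurface that contains the lane of a switch contains the disk of exactly one option. If $(A,a)$ is a demand of this option and the subsurface contains $A$ or $R_a$, then it contains the tube, and hence both lanes.

We install three kinds of switches.
\begin{enumerate}
\item[(a)] Each free lane $A$ carries a switch with the options $\{(A,1)\},\dots,\{(A,c)\}$.
\item[(b)] For each $i$ and each $j<N$, the lane $R_1$ carries a switch with one option for each allowed pair. Its $2p$ demands prescribe this pair for $(x_{i,j},x_{i,j+1})$.
\item[(c)] For each $j$, the lane $R_1$ carries a switch with one option for each $(i,x)$ in the list of column $j$. Its $p$ demands prescribe $x_{i,j}=x$.
\end{enumerate}

\emph{Correctness.}
Suppose that the grid instance has a solution. Take all lanes. In each switch take the disk and the tubes of one satisfied option, and take the disks on all other ports. This gives an orientable subsurface with one component per colour. The lanes have genus zero, so its total genus is
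\[
g=\#\text{tubes}-\#\text{lanes}+c=2pm(N-1)+pN.
\]
We prescribe this $g$ in the SoG instance.

Conversely, let $S$ be any subsurface with $c$ components. Each component contains a lane, and by the switches (a) it contains a reference lane. So all reference lanes are in $S$, in different components. Give each free lane in $S$ the colour of its component, and colour the others arbitrarily. In each switch of kind (b) or (c), all tubes of some option are in $S$, so its demands hold. The colouring solves the grid instance.

\emph{Width.}
Order the plugs by $j$, and within a column by $i$. At position $(i,j)$ list the switches (a) of $x_{i,j}$, then the switch (b) for $(x_{i,j-1},x_{i,j})$ if $j>1$, and then the options in row $i$ of the switch (c) for $j$. List the plugs of each option consecutively. At most $p(m+1)+c$ lanes and $O(p)$ ports and pins are alive at once, and the plugs can be taken of size $O(p)$. By Lemma~\ref{lem:width},
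\[
k\le\lambda(pm+c)+O(p).
\]
The complex has size $(|\varphi|+c^p)^{O(1)}$.

For part 2, choose a constant $p$ so large that $(1-\varepsilon)p\log_2c\le(1-\varepsilon/2)s$. Then $c^{(1-\varepsilon)k/\lambda}=O(2^{(1-\varepsilon/2)w})$, which contradicts the pw-SETH.

For part 3 we may assume that $w$ is large. Take $p=1$, and let $c$ be the largest power of two below $w/\log_2^2w$. Then $k\le(\lambda+o(1))w/\log_2w$. So $k^{(1-\varepsilon)k/\lambda}\le2^{(1-\varepsilon+o(1))w}$, which is again a contradiction.
\end{proof}

\subsection{Connected Subsurface Recognition}\label{sec:base}

We use a single closed lane and store information in cells. Each cell is a copy of the complete bipartite graph $J=K_{2D,2D}$, for a large constant $D$. It has $\kappa=4D^2+4D$ simplices. We construct about $6^\kappa$ pairs of plugs, such that the plugs of a pair close up along $J$ and plugs from different pairs do not.

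A \emph{code} consists of the following data:
\begin{itemize}
\item a set $F$ of edges of $J$, each with a direction, such that every vertex $v$ has the same in-degree and out-degree $r_v\ge1$;
\item a colouring of the other edges in white and black;
\item a set $A_v\subseteq\{1,\dots,r_v-1\}$ for every vertex $v$.
\end{itemize}

\begin{lemma}\label{lem:codes}
There is a family $\mathcal C$ of at least $6^{4D^2}2^{-O(D\log D)}$ codes that all have the same number of white edges and the same value of $\sum_v|A_v|$.
\end{lemma}

\begin{proof}
There are $3^{D^2}$ ways to direct some edges of $K_{D,D}$. For large $D$, at least half of them direct an edge at every vertex. Among these, some class of at least $3^{D^2}/(2(D+1)^{4D})$ agrees on all in-degrees and out-degrees.

Split the sides of $J$ into halves $U_1,U_2$ and $V_1,V_2$. Place members of the class on $U_1V_1$ and $U_2V_2$, and reversed members on $U_1V_2$ and $U_2V_1$. This gives $3^{4D^2}2^{-O(D\log D)}$ choices of $F$. Since $\sum_vr_v=|F|$, each extends to $2^{4D^2-|F|}\cdot2^{|F|-4D}$ codes. Fixing the two numbers in the statement loses a factor $D^{O(1)}$.
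\end{proof}

Fix a code and a vertex $v$, and write $r=r_v$. List the incoming edges as $a_1,\dots,a_r$ and the outgoing edges as $b_1,\dots,b_r$, following a fixed order of the edges of $J$. For $A\subseteq\{1,\dots,r-1\}$, let $\bar A$ be its complement, and let $\pi_A$ be the product of the transpositions $(i\ \,i{+}1)$, $i\in A$, in increasing order.

Form a \emph{white strand} from $a_i$ to $b_{\pi_{A_v}(i)}$ and a \emph{black strand} from $b_i$ to $a_{\pi_{\bar A_v}(i)}$, for each $i$. Insert the white edges at $v$ into the strand that starts at $a_1$, and the black edges into the strand that starts at $b_1$. The permutation $\pi_{\bar A_v}\pi_{A_v}$ uses each of the $r-1$ transpositions once. Each of them merges two cycles, so the product is an $r$-cycle. Hence the strands form one cyclic order of all edges at $v$.

Now walk in $J$ by the following rule: after entering $v$ along an edge, leave along its successor in the cyclic order. This splits all directed edges of $J$ into closed walks. Call a directed edge white if it belongs to $F$ or is a direction of a white edge, and black otherwise. By the definition of the strands, the rule preserves colour. So the white walks traverse each edge of $F$ once forwards and each white edge in both directions. The black walks traverse each edge of $F$ once backwards and each black edge in both directions.

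The \emph{writer} $W_x$ of a code $x$ is a plug with one boundary cycle on a port and one glued along each white walk. Its orientation induces the direction of each walk. The \emph{reader} $W'_x$ is defined in the same way from the black walks, on a second port. In $W_x\cup W'_x$ the link of a vertex of $J$ is a subdivision of its cyclic order, and each edge of $J$ is traversed once in each direction. So $W_x\cup W'_x$ is a connected oriented surface bounded by the two ports. By adding handles to the writers, we give it the same genus $\gamma$ for all $x\in\mathcal C$.

\begin{lemma}\label{lem:read}
Let $x,y\in\mathcal C$. Suppose that an orientable subsurface $S$ contains the lane, and that its plugs on some cell are exactly $W_x$ and $W'_y$. Then $x=y$.
\end{lemma}

\begin{proof}
Every edge of the cell lies in zero or two triangles of $S$. By parity, $x$ and $y$ direct the same set of edges. No edge is white in $x$ and black in $y$, as it would lie in four triangles. The two codes have equally many white edges, so their colourings agree.

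Both plugs are glued to the lane compatibly with the orientations. So the orientation of $S$ that agrees with the lane also agrees with both plugs. Hence the plugs traverse each edge of $F$ in opposite directions, and $x$ and $y$ direct it in the same way.

Let $A_v$ and $A'_v$ be the sets of $x$ and $y$ at $v$. The components of the link of $v$ correspond to the cycles of $\pi_{\bar A'_v}\pi_{A_v}$. If $i\in A'_v\setminus A_v$, then neither factor uses $(i\ \,i{+}1)$. The set $\{1,\dots,i\}$ is then invariant, and the link is disconnected. So $A'_v\subseteq A_v$ for every $v$. The total sizes are equal, so $A'_v=A_v$ for every $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Apply Lemma~\ref{lem:grid} with the value set $\mathcal C$ and $s=\lfloor\log_2|\mathcal C|\rfloor$. For each unknown $x_{i,j}$ take a cell, a port carrying all writers, and a port carrying all readers. Pin the reader $W'_x$ at $(i,j)$ to the writer $W_y$ at $(i,j+1)$ whenever the pair $(x,y)$ is not allowed. For each column $j$ take one more port, with a disk for each $(i,x)$ in its list. Pin this disk to each writer $W_y$ at $(i,j)$ with $y\ne x$. Let $X$ be the closed orientable surface of genus $mN(\gamma+1)$.

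Given a solution of the grid instance, take the lane, the writer and reader of each value, and the disk of one satisfied pair in each column. No two of these plugs share a pin. Their union is a connected closed orientable surface. Each cell contributes $\gamma+1$ to its genus, so it is homeomorphic to $X$.

Conversely, by Lemma~\ref{lem:parts}, a subsurface homeomorphic to $X$ contains the lane and exactly one plug on each port. By Lemma~\ref{lem:read}, the writer and reader on each cell have the same code. The pins force these codes to solve the grid instance.

Order the plugs by $j=1,\dots,N+1$, and then by $i$. At position $(i,j)$ list the readers at $(i,j-1)$, the writers at $(i,j)$, and the disks of column $j$ in row $i$, as far as they exist. At most $m$ cells are alive at once. The sizes of the plugs and the number of live ports and pins are bounded in terms of $D$. So the complex has polynomial size, and Lemma~\ref{lem:width} gives
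\[
k\le\kappa m+O_D(1)\le\kappa w/s+O_D(1).
\]
By Lemma~\ref{lem:codes}, $s\ge(1-o(1))\kappa\log_26$ as $D\to\infty$. For a large enough constant $D$ we therefore have $(6-\varepsilon)^k=O((2-\delta)^w)$ for some $\delta>0$. This contradicts the pw-SETH.
\end{proof}

In this reduction $k$ is at most linear in the number of variables. So a $2^{o(k)}n^{O(1)}$ algorithm for c-SR would solve 3-SAT in subexponential time, and the bound for c-SR in Theorem~\ref{thm:tree} is also ETH-tight in the sense of~\cite{bbnv}.

\section{Conclusion}

The factor $\log k$ in the algorithms of~\cite{bbnv} is the cost of keeping many components apart. For connected surfaces it disappears, and for $c$ components the cost is $\min\{c,k\}^{k/\lambda}$ up to a single-exponential factor. Prescribing the topology of every component makes the problem NP-complete at constant width. We leave open
\begin{itemize}
\item whether the base $6$ for c-SR can be reached on tree decompositions, or deterministically;
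\item what the optimal base is for one fixed surface, such as the sphere, since our lower bound uses surfaces of large genus.
\end{itemize}

\end{document}
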